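\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathsf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\vz}{\vec z}
\newcommand{\Aper}{\A_{\mathrm{per}}}
\newcommand{\TC}{\mathcal T_{\mathrm{CMV}}}
\newcommand{\TM}{\mathcal T_{\mathrm{MCMV}}}
\newcommand{\SU}{\mathrm{SU}(1,1)}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Finite-gap CMV matrices and the Schur algorithm:\\
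A short proof of Periodic Coordinates and the Magic Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Christiansen, Eichinger, and VandenBoom that the isospectral torus of finite-gap CMV matrices is in unitary bijection with a torus of periodic MCMV matrices, together with their Magic Formula. We write down a candidate for the monodromy matrix in terms of the two half-line Schur functions and divide it by one period of the Schur algorithm. The quotient and its complex conjugate both have entries in $H^1$, so it is constant. This replaces the functional model, the Abel map, and the analysis of the block structure of MCMV matrices.
\end{abstract}

\section{Introduction and main results}

A finite-gap CMV matrix is in general only almost periodic. Christiansen, Eichinger, and VandenBoom \cite{CEV} discovered that it becomes periodic in a suitable basis of rational functions. Their result can be read as a statement about unitary operators or as a statement about Schur functions, and the second reading leads to a much shorter proof. We state the results in both languages, starting with operators.

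\subsection{CMV matrices and their M\"obius transforms}

For $\{a_k\}\in\D^\Z$, put $\rho_k=\sqrt{1-|a_k|^2}$ and let
\[
\Theta_k=\begin{bmatrix}\overline{a_k}&\rho_k\\ \rho_k&-a_k\end{bmatrix}
\]
act on the coordinates $k,k+1$ of $\ell^2(\Z)$. The CMV matrix of the sequence is $C=LM$, where $L=\bigoplus_l\Theta_{2l}$ and $M=\bigoplus_l\Theta_{2l+1}$. Setting $a_{-1}=-1$ and keeping the coordinates $k\ge0$ gives the half-line matrix $C_+$. Spectral measures of half-line matrices always refer to the vector $\delta_0$.

A \emph{finite-gap set} is a proper subset $\E\subset\partial\D$ made up of finitely many disjoint non-degenerate closed arcs. Its \emph{gaps} are the components of $\partial\D\setminus\E$. As in \cite{CEV}, the isospectral torus $\TC(\E)$ consists of the CMV matrices with almost-periodic coefficients and full absolutely continuous spectrum $\E$.

Fix $\vz=\{z_0=0,z_1,\dots,z_{n-1}\}\in\D^n$, repetitions allowed, and put $p=2n$. Let $\{\zeta_k\}_{k\in\Z}$ be the $p$-periodic sequence with $\zeta_{2j-1}=\zeta_{2j}=z_j$ for $0\le j<n$. We write
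\[
\beta_k(z)=\frac{z-\zeta_k}{1-\overline{\zeta_k}z},\qquad B=\beta_2\beta_4\cdots\beta_p,\qquad D=\diag\{\zeta_k\},\qquad \eta=\sqrt{1-DD^*}.
\]
Thus $B$ is the Blaschke product with zeros $z_0,\dots,z_{n-1}$, and $B^2=\beta_1\beta_2\cdots\beta_p$.

\begin{definition}[MCMV matrices \cite{CEV}]
For $\vartheta\in\R/2\pi\Z$, let $\Lambda=\Lambda(\vartheta)$ be the diagonal operator whose $k$th entry is $e^{i(-1)^km\vartheta}$ when $mp\le k<(m+1)p$. The MCMV matrix generated by $\{a_k\}$ and $\vartheta$ is
\[
A=A(\{a_k\},\vartheta;\vz)=\Lambda^*b_{-D}(C)\Lambda,\qquad b_{-D}(C)=\eta(1+CD^*)^{-1}(C+D)\eta^{-1}.
\]
Its half-line version is $A_+=b_{-D_+}(C_+)$, where $D_+=\diag\{\zeta_k\}_{k\ge0}$. The set of these matrices $A$ is denoted by $\A(\vz)$. Those commuting with $S^p$, where $S\delta_k=\delta_{k+1}$, form $\Aper(\vz)$.
\end{definition}

The matrix $A$ determines $\{a_k\}$ and $\vartheta$ (Lemma \ref{l:param}). With
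\[
U(a_k)=\frac1{\rho_k}\begin{bmatrix}1&a_k\\ \overline{a_k}&1\end{bmatrix},\qquad
T_k=U(a_k)\begin{bmatrix}\beta_{k+1}&0\\0&1\end{bmatrix},\qquad
P_\vartheta=\begin{bmatrix}e^{-i\vartheta}&0\\0&e^{i\vartheta}\end{bmatrix},
\]
the monodromy matrix and the discriminant of $A\in\Aper(\vz)$ are
\begin{equation}\label{e:monodromy}
T_A=T_0T_1\cdots T_{p-1}P_\vartheta,\qquad \Delta_A=B^{-1}\tr T_A .
\end{equation}

\begin{definition}[Discriminants of a set]
A rational function $\Delta$ is a \emph{discriminant for $(\E,\vz)$} if it is finite and real on $\partial\D$, its poles in $\D$ listed with multiplicity are $z_0,\dots,z_{n-1}$, and $\Delta^{-1}([-2,2])=\E$. In this case we put
\[
\TM(\pm\Delta)=\{A\in\Aper(\vz):\Delta_A=\pm\Delta\}.
\]
\end{definition}

Every finite-gap set has a discriminant for which $n$ is the number of arcs. If the arcs are $\{e^{it}:\alpha_j\le t\le\gamma_j\}$, $1\le j\le n$, and $2\omega$ is their total length, take
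\begin{equation}\label{e:DeltaE}
\Delta_\E=2+\frac{8(1+\cos\omega)}{R+R^{-1}-2\cos\omega},\qquad
R(z)=e^{-i\omega}\prod_{j=1}^n\frac{e^{i\gamma_j}-z}{e^{i\alpha_j}-z},
\end{equation}
and let $\vz_\E$ list the $n$ solutions of $R(z)=R(0)$ in any order that starts with $0$. Appendix \ref{s:app} verifies this, and shows that $\Delta_\E$ and $\vz_\E$ are the objects defined in \cite{CEV} through Ahlfors functions.

The choice $\Delta=\Delta_\E$, $\vz=\vz_\E$ in the next two theorems gives Theorems 1.2 and 1.4 of \cite{CEV}, with one sign made explicit.

\begin{theorem}[Periodic Coordinates]\label{t:main}
Let $\E$ be a finite-gap set and $\Delta$ a discriminant for $(\E,\vz)$.
\begin{itemize}
\item[(i)] For each $\cC\in\TC(\E)$ there is exactly one $A=A(\{a_k\},\vartheta;\vz)\in\TM(\Delta)$ such that $A_+$ and $\cC_+$ have the same spectral measure. This $A$ is unitarily equivalent to $\cC$, and
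\begin{equation}\label{e:phase}
a_{k+p}=e^{-2i\vartheta}a_k,\qquad k\in\Z.
\end{equation}
The map $\cC\mapsto A$ is a bijection from $\TC(\E)$ onto $\TM(\Delta)$.
\item[(ii)] With $J=\Lambda(\pi)$ we have $\TM(-\Delta)=J\,\TM(\Delta)J$, and
\begin{equation}\label{e:twocopies}
\{A\in\Aper(\vz):\sigma(A)=\E\}=\TM(\Delta)\sqcup\TM(-\Delta).
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}[Magic Formula]\label{t:magic}
Let $\Delta$ be a discriminant for $(\E,\vz)$. For $A\in\A(\vz)$,
\[
A\in\TM(\Delta)\iff\Delta(A)=S^p+S^{-p}.
\]
Moreover, for any $\vz$ and any $A_0\in\Aper(\vz)$ we have $\sigma(A_0)=\Delta_{A_0}^{-1}([-2,2])$. If this set is not the whole circle, then $A\in\Aper(\vz)$ has the same spectrum as $A_0$ exactly when $\Delta_A=\pm\Delta_{A_0}$.
\end{theorem}

\begin{remarks}
(i) In \cite{CEV} the MCMV torus is defined as the left-hand side of \eqref{e:twocopies}, and the two signs are not separated. A normalization is necessary, however. Replacing $\vartheta$ by $\vartheta+\pi$ turns $A$ into $JAJ$. This preserves periodicity, the spectrum, and $A_+$, but changes the sign of $\Delta_A$, and $JS^pJ=-S^p$. So the statements of \cite{CEV} must be read either modulo $A\sim JAJ$ or on the copy $\TM(\Delta_\E)$, which is the one their construction produces. Theorem \ref{t:main} covers both readings.

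(ii) The whole circle must be excluded in the last assertion: for $a_k\equiv0$ and any $\vartheta$, one has $\Delta_A=e^{-i\vartheta}B+e^{i\vartheta}B^{-1}$ and $\sigma(A)=\partial\D$.
\end{remarks}

\subsection{The statements for Schur functions}

A Schur function is an analytic map $\D\to\overline\D$. A CMV matrix $\cC$ with coefficients $\{\mathbf a_k\}$ has two of them: $f_+$, with Schur parameters $\mathbf a_0,\mathbf a_1,\dots$, and $f_-$, with Schur parameters $-\overline{\mathbf a_{-1}},-\overline{\mathbf a_{-2}},\dots$.

Call a pair $(f,g)$ of Schur functions with $g(0)=0$ \emph{reflectionless} for $\E$ if
\begin{itemize}
\item[(R1)] $g=\overline f$ almost everywhere on $\E$;
\item[(R2)] $fg$ continues analytically across the gaps and takes values in $\partial\D\setminus\{1\}$ there.
\end{itemize}
We start, as \cite[Section 1.2]{CEV} does, from the standard description of the isospectral torus (see \cite{PY}, and \cite{BRZ} for the necessity of (R1)):
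\begin{equation}\label{e:torus}
\cC\in\TC(\E)\iff(f_+,zf_-)\text{ is reflectionless for }\E.
\end{equation}
The right-hand side is often taken as the definition. We use \eqref{e:torus} only to pass to that definition; no parametrization of the torus is needed.

Let $\mathcal S_+(\E)$ be the set of first components of reflectionless pairs. The following are Theorem 1.5 and Corollary 1.6 of \cite{CEV}. The corollary had been conjectured by Simon \cite[Conjecture 11.9.6]{Si}.

\begin{theorem}\label{t:schur}
Let $\Delta$ be a discriminant for $(\E,\vz)$. A Schur function $f$ lies in $\mathcal S_+(\E)$ if and only if there are $a_0,\dots,a_{p-1}\in\D$ and $\vartheta$ such that the matrix \eqref{e:monodromy} has trace $B\Delta$ and has $(f,1)^\intercal$ as an eigenvector.
\end{theorem}

\begin{corollary}\label{c:quad}
For $\cC\in\TC(\E)$, the Carath\'eodory function $F_+=(1+zf_+)/(1-zf_+)$ satisfies a nontrivial quadratic equation with polynomial coefficients on $\C\setminus\E$.
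\end{corollary}

\subsection{Methods and outline}

The only earlier proof we know of is that of \cite{CEV}, which follows the theory of GMP matrices of Yuditskii \cite{Yu} and Eichinger \cite{Ei}. It uniformizes $\overline\C\setminus\E$, builds bases from reproducing kernels of character-automorphic Hardy spaces, attaches divisors to periodic MCMV matrices, and matches the two constructions through the Abel map. The Magic Formula then requires a study of the entries of rational functions of $A$. Here periodicity comes from a single argument of Liouville type in the unit disk, Proposition \ref{p:key}, and the entries of $A$ are never computed.

Section \ref{s:schur} attaches a pair of Schur functions to every MCMV matrix. This material is essentially known, from the Schur--Nevanlinna algorithm (see \cite{BGHN}) and from the half-line theory of Vel\'azquez \cite{Ve}, but we include proofs.

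Section \ref{s:key} contains the new step. Its ingredients are classical. Matrices with prescribed eigenvectors and eigenvalues are a standard device of finite-gap theory \cite{Mu}, and showing that a quotient of two matrix functions is constant is the usual uniqueness argument for Riemann--Hilbert problems. For the link between discriminants and periodicity in the polynomial case, see \cite{PS} and \cite[Chapter 11]{Si}.

Section \ref{s:direct} adapts the usual arguments for periodic operators; compare \cite[Lemma 4.3]{GZ} and \cite[Section 2]{Re}. Section \ref{s:proofs} assembles the proofs. Deriving a Magic Formula from Floquet theory and Naiman's lemma \cite{Na} is the method of Damanik, Killip, and Simon \cite{DKS}.

\section{The Schur algorithm with periodic nodes}\label{s:schur}

\subsection{Coefficients and pairs of Schur functions}

Consider the recursions
\begin{equation}\label{e:schur}
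f_k=\frac{a_k+\beta_{k+1}f_{k+1}}{1+\overline{a_k}\beta_{k+1}f_{k+1}},\qquad
g_{k+1}=\beta_{k+1}\frac{g_k-\overline{a_k}}{1-a_kg_k}.
\end{equation}
Unimodular constants will count as finite Blaschke products.

\begin{lemma}\label{l:schur}
For each $\{a_k\}\in\D^\Z$ there are unique Schur functions $f_k,g_k$, $k\in\Z$, satisfying \eqref{e:schur}. Moreover:
\begin{itemize}
\item[(a)] Fix $z\in\D$. A sequence $\{t_k\}_{k\ge m}$ in $\overline\D$ obeying the first recursion equals $\{f_k(z)\}$. A sequence $\{t_k\}_{k\le m}$ in $\overline\D$ obeying the second equals $\{g_k(z)\}$.
\item[(b)] The map $\{a_k\}\mapsto(f_0,g_0)$ is a bijection from $\D^\Z$ onto the pairs $(f,g)$ of Schur functions such that $g(0)=0$ and neither function is a finite Blaschke product.
\end{itemize}
\end{lemma}

\begin{proof}
Start the first recursion at an index $l>k$ from two Schur functions. At index $k$ the difference of the results is divisible by $\beta_{k+1}\cdots\beta_l$, so by the maximum principle it is bounded by $2|\beta_{k+1}\cdots\beta_l|$. This tends to zero locally uniformly as $l\to\infty$, which gives existence, uniqueness, and (a). The second recursion is treated in the same way, starting far to the left.

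For (b), note that $a_k=f_k(\zeta_{k+1})$ and $-\overline{a_k}=(g_{k+1}/\beta_{k+1})(\zeta_k)$. Hence $f_0$ determines $a_0,f_1,a_1,\dots$ in turn, and $g_0$ determines $a_{-1},g_{-1},a_{-2},\dots$. By Schwarz's lemma this procedure can be run on any pair of Schur functions with $g(0)=0$. It breaks down, by producing a unimodular coefficient, exactly when one of them is a finite Blaschke product.
\end{proof}

For $\vz=\{0\}$ we have $b_{-D}(C)=C$, and \eqref{e:schur} is the ordinary Schur algorithm, so that $(f_0,g_0)=(f_+,zf_-)$.

If $|c|=1$, the sequence $\{ca_k\}$ has the pair $(cf_0,\overline cg_0)$, while $\{a_{k+p}\}$ has the pair $(f_p,g_p)$. By Lemma \ref{l:schur}(b),
\begin{equation}\label{e:pairphase}
\text{\eqref{e:phase} holds}\iff f_p=e^{-2i\vartheta}f_0\ \text{ and }\ g_p=e^{2i\vartheta}g_0 .
\end{equation}

In matrix form, \eqref{e:schur} reads
\[
T_kV_{k+1}=V_k\diag\Bigl(\frac{1+\overline{a_k}\beta_{k+1}f_{k+1}}{\rho_k},\ \frac{\beta_{k+1}\rho_k}{1-a_kg_k}\Bigr),\qquad
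V_k=\begin{bmatrix}f_k&1\\1&g_k\end{bmatrix}.
\]
Here $V_k$ is invertible in $\D$ because $|f_kg_k|<1$. Multiplying over one period gives
\begin{equation}\label{e:period}
T_0\cdots T_{p-1}V_p=V_0\diag(\lambda,B^2\mu)\qquad\text{with }\lambda^{\pm1},\mu^{\pm1}\in H^\infty .
\end{equation}

\subsection{The operators}

For any unitary $C$, the definition of $\widehat C:=b_{-D}(C)$ says that
\begin{equation}\label{e:graph}
y=\widehat Cx\iff C\eta^{-1}(x-D^*y)=\eta^{-1}(y-Dx).
\end{equation}
Taking norms gives $\|y\|=\|x\|$, so the invertible operator $\widehat C$ is unitary. Next, $C=\eta^{-1}(\widehat C-D)(1-D^*\widehat C)^{-1}\eta$. Therefore $\widehat C$ determines $C$, and
\begin{equation}\label{e:commute}
\text{an operator commuting with $D$ and $D^*$ commutes with $\widehat C$ iff it commutes with $C$.}
\end{equation}
Finally, let $z\in\C$ be neither a zero nor a pole of $B$, and put $\beta=\diag\{\beta_k(z)\}$. If $Dh=0$, then \eqref{e:graph} with $y=zx+h$ becomes
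\begin{equation}\label{e:eigen}
(\widehat C-z)x=h\iff(C-\beta)u=h,\qquad u=\eta^{-1}(1-zD^*)x .
\end{equation}

From now on $C$ is a CMV matrix. Since diagonal operators commute, $A=b_{-D}(C_\vartheta)$, where $C_\vartheta=\Lambda^*C\Lambda$. Put $\Gamma=\diag\{e^{i(-1)^k\vartheta}\}$, so that $S^{-p}\Lambda S^p=\Gamma\Lambda$.

\begin{lemma}\label{l:param}
The matrix $A=A(\{a_k\},\vartheta;\vz)$ determines $\{a_k\}$ and $\vartheta$. It belongs to $\Aper(\vz)$ if and only if \eqref{e:phase} holds.
\end{lemma}

\begin{proof}
We know that $A$ determines $C_\vartheta$. The entry $(C_\vartheta)_{p-2,p}=e^{i\vartheta}\rho_{p-2}\rho_{p-1}$ gives $\vartheta$, and hence $C$. Dividing $C_{2l,2l+1}$ and $C_{2l+1,2l+2}$ by $C_{2l,2l+2}$ gives $\overline{a_{2l+1}}/\rho_{2l+1}$ and $-a_{2l}/\rho_{2l}$, and hence $\{a_k\}$.

By \eqref{e:commute}, $A$ is periodic if and only if $C_\vartheta$ is, that is, $S^{-p}CS^p=\Gamma C\Gamma^*$. The left side is the CMV matrix of $\{a_{k+p}\}$. The right side is that of $\{e^{-2i\vartheta}a_k\}$, whose two factors are $\Gamma L\Gamma$ and $\Gamma^*M\Gamma^*$.
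\end{proof}

The equation $Cv=\beta v$ splits into $Lw=\beta v$ and $w=Mv$. Put
\[
X_k=(w_k,\beta_kv_k)^\intercal\ \ (k\text{ even}),\qquad X_k=(v_k,w_k)^\intercal\ \ (k\text{ odd}).
\]
Observe that $(y_0,y_1)^\intercal=\Theta_k(x_0,x_1)^\intercal$ is equivalent to $(x_0,y_0)^\intercal=U(a_k)(y_1,x_1)^\intercal$. So the two equations that involve $\Theta_k$ are equivalent to
\begin{equation}\label{e:transfer}
X_k=T_kX_{k+1}\ \ (k\text{ even}),\qquad X_k=\beta_{k+1}^{-1}T_kX_{k+1}\ \ (k\text{ odd}).
\end{equation}

\begin{proposition}\label{p:equiv}
Let $\cC$ be a CMV matrix with Schur functions $f_\pm$, and let $\{a_k\}$ be the sequence with $(f_0,g_0)=(f_+,zf_-)$. For every $\vartheta$, the matrix $A=A(\{a_k\},\vartheta;\vz)$ is unitarily equivalent to $\cC$. The spectral measures of $A_+$ and $\cC_+$ both have Carath\'eodory function $(1+zf_0)/(1-zf_0)$.
\end{proposition}

\begin{proof}
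We show that $\delta_{-1},\delta_0$ generate $\ell^2(\Z)$ under $\widehat C^{\pm1}$, and that the compression of $(\widehat C-z)^{-1}$ to their span depends on $(f_0,g_0)$ but not on $\vz$. The compression determines all the inner products $\langle\widehat C^m\delta_i,\delta_j\rangle$ with $m\in\Z$ and $i,j\in\{-1,0\}$. Since $\cC$ is the case $\vz=\{0\}$, the unitary equivalence follows.

Let $\mathcal K$ be the orthogonal complement of the generated subspace; it reduces $\widehat C$. Suppose that all vectors of $\mathcal K$ vanish at $k-1$ and $k$, as they do for $k=0$. By \eqref{e:graph},
\[
M\eta^{-1}(1-D^*\widehat C)x=L^*\eta^{-1}(\widehat C-D)x,\qquad x\in\mathcal K.
\]
In row $k$, the coordinate $k+1$ occurs on exactly one side, with a nonzero coefficient. Hence $(1-\overline{\zeta_{k+1}}\widehat C)\mathcal K$ or $(\widehat C-\zeta_{k+1})\mathcal K$ consists of vectors vanishing at $k+1$. Both spaces equal $\mathcal K$. Row $k-1$ gives vanishing at $k-2$ in the same way, so $\mathcal K=\{0\}$ by induction.

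Now let $z\in\D$ with $B(z)\ne0$, let $h$ be supported on $\{-1,0\}$, and put $x=(\widehat C-z)^{-1}h$. With $u$ as in \eqref{e:eigen}, set $w=Mu$ and $v=u+h/z$. As $\zeta_{-1}=\zeta_0=0$, we have $Lw=\beta v$, and $w=Mv$ holds outside the rows $-1,0$. So \eqref{e:transfer} holds for all $k\neq-1$.

The form $[X]=|X^{(2)}|^2-|X^{(1)}|^2$ is preserved by $U(a_k)$, and $|\beta_{k+1}|<1$. Thus $[X_k]\ge[X_{k+1}]$ for $k\ne-1$. Since $X_k\to0$ as $|k|\to\infty$, we get $[X_k]\ge0$ for $k\ge0$ and $[X_k]\le0$ for $k\le-1$. Unless $X_0=0$, the ratios $X_k^{(1)}/X_k^{(2)}$, $k\ge0$, therefore lie in $\overline\D$ and obey the first recursion in \eqref{e:schur}. Likewise, unless $X_{-1}=0$, the ratios $X_k^{(2)}/X_k^{(1)}$, $k\le-1$, lie in $\overline\D$ and obey the second. In all cases Lemma \ref{l:schur}(a) yields
\begin{equation}\label{e:bc}
w_0=f_0\,(zx_0+h_0),\qquad w_{-1}=z^{-1}g_{-1}\,(zx_{-1}+h_{-1}),
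\end{equation}
where we used that $u=x$ on $\{-1,0\}$. On these two coordinates $w=\Theta_{-1}x$, so
\[
x=(\Theta_{-1}-z\Phi)^{-1}\Phi h,\qquad\Phi=\diag(z^{-1}g_{-1},f_0).
\]
The inverse exists because $\|z\Phi\|<1$. Both $a_{-1}$ and $g_{-1}$ are obtained from $g_0$ by a step of the algorithm with $\zeta_{-1}=\zeta_0=0$, so they do not depend on $\vz$.

On the half-line, take $h=\delta_0$. The same argument gives the first identity in \eqref{e:bc}, and now $w_0=x_0$. Hence $x_0=f_0/(1-zf_0)$, and the Carath\'eodory function is $1+2zx_0=(1+zf_0)/(1-zf_0)$.
\end{proof}

\section{The monodromy matrix of a reflectionless pair}\label{s:key}

Let $\Delta$ be a discriminant for $(\E,\vz)$. Inverting the Joukowsky map, we obtain an analytic function $\Psi$ on $\overline\C\setminus\E$ with
\begin{equation}\label{e:Psi}
\Psi+\Psi^{-1}=\Delta,\qquad|\Psi|<1 .
\end{equation}
It is real on the gaps, and its boundary values from $\D$ are unimodular on $\E$. Its zeros in $\D$ are those of $B$, and $|B/\Psi|\le|B\Delta|+1$ there, so $(\Psi/B)^{\pm1}\in H^\infty$.

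A monodromy matrix with discriminant $\Delta$ should have eigenvalues $B\Psi^{\mp1}$ and eigenvectors $(f,1)^\intercal$ and $(1,g)^\intercal$. This suggests considering
\begin{equation}\label{e:N}
N=\begin{bmatrix}f&1\\1&g\end{bmatrix}\begin{bmatrix}\Psi^{-1}&0\\0&\Psi\end{bmatrix}\begin{bmatrix}f&1\\1&g\end{bmatrix}^{-1}
=\begin{bmatrix}\Psi^{-1}-s&sf\\-sg&\Psi+s\end{bmatrix},\qquad s=\frac{\Psi^{-1}-\Psi}{1-fg}.
\end{equation}

Recall that $\SU$ is the group of matrices $Q$ with $\det Q=1$, $Q_{22}=\overline{Q_{11}}$, and $Q_{21}=\overline{Q_{12}}$. On $\partial\D$ each $T_k$ is $\beta_{k+1}^{1/2}$ times an element of $\SU$, so
\begin{equation}\label{e:SU}
B^{-1}T_0\cdots T_{p-1}\in\SU\quad\text{on }\partial\D.
\end{equation}

\begin{lemma}\label{l:SU}
Let $f,g,\Psi$ be complex numbers with $fg\ne1$ and $\Psi\ne0,\pm1$, and define $N$ by \eqref{e:N}. If $|\Psi|=1$, then $N\in\SU$ if and only if $g=\overline f$. If $\Psi$ is real, then $N\in\SU$ if and only if $|f|=|g|=1$.
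\end{lemma}

\begin{proof}
A matrix of determinant one lies in $\SU$ exactly when it commutes with the antilinear map $\tau(x,y)=(\overline y,\overline x)$. For $N$, this means that $\tau$ sends each eigenline to the eigenline of the conjugate eigenvalue. So $\tau$ must exchange the lines through $(f,1)$ and $(1,g)$ in the first case, and fix both in the second.
\end{proof}

We use three textbook facts \cite[Chapters 1--3]{Du}. An analytic function on $\D$ with positive real part lies in $H^{1/2}$, and its real part is integrable on $\partial\D$. A function in $H^{1/2}$ with integrable boundary values lies in $H^1$ (Smirnov). Two $H^1$ functions whose boundary values are complex conjugates of each other are constant.

\begin{proposition}\label{p:key}
Let $\Delta$ be a discriminant for $(\E,\vz)$ and let $(f,g)$ be reflectionless for $\E$. Then $(f,g)=(f_0,g_0)$ for a unique sequence $\{a_k\}$, and there is $\vartheta$ such that \eqref{e:phase} holds and $A=A(\{a_k\},\vartheta;\vz)$ satisfies $T_A=BN$. In particular, $A\in\TM(\Delta)$.
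\end{proposition}

\begin{proof}
If $f$ or $g$ were a finite Blaschke product, (R1) would give $fg=1$ a.e.\ on $\E$. Then $fg\equiv1$, contradicting $g(0)=0$. So Lemma \ref{l:schur} provides $\{a_k\}$. Define
\[
Q=\bigl(B^{-1}T_0\cdots T_{p-1}\bigr)^{-1}N .
\]
We claim that $Q$ is constant.

\emph{Inside the disk.} By \eqref{e:period} and \eqref{e:N},
\begin{equation}\label{e:Q}
Q=V_p\diag\Bigl(\frac{B}{\lambda\Psi},\ \frac{\Psi}{\mu B}\Bigr)V_0^{-1}.
\end{equation}
The diagonal factor is bounded and analytic. Hence each entry of $Q$ is an $H^\infty$ function times $G=(1-fg)^{-1}$. Since $\operatorname{Re}G>1/2$, these entries lie in $H^{1/2}$.

\emph{On the circle.} By (R2), $|f|=|g|=1$ a.e.\ on the gaps. Together with (R1), Lemma \ref{l:SU}, and \eqref{e:SU}, this gives $Q\in\SU$ a.e.\ on $\partial\D$.

To see that $Q$ is integrable, it suffices to check that $s=(\Psi^{-1}-\Psi)G$ is. On $\E$, (R1) makes $G$ real, so $|s|\le2\operatorname{Re}G$ is integrable. On the gaps, (R2) says that $2G-1$ is analytic and purely imaginary. Its Herglotz measure $\nu$ is therefore supported on $\E$, and
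\[
|G(z)|=\Bigl|\int\frac{\xi\,d\nu(\xi)}{\xi-z}\Bigr|\le\frac1{\dist(z,\E)} .
\]
Also $|\Psi^{-1}-\Psi|^2=|\Delta^2-4|=O(\dist(z,\E))$ on the gaps, because $\Delta^2=4$ at their endpoints. So $s=O(\dist(z,\E)^{-1/2})$ there, which is integrable.

\emph{Conclusion.} The entries of $Q$ lie in $H^1$, with $Q_{22}=\overline{Q_{11}}$ and $Q_{21}=\overline{Q_{12}}$ on $\partial\D$. Thus $Q$ is a constant element of $\SU$.

By \eqref{e:Q}, $Q$ maps each column of $V_0$ to a multiple of the corresponding column of $V_p$. At $z=0$ both second columns equal $(1,0)^\intercal$. Hence $Q_{21}=0$, and so $Q=P_\vartheta$ for some $\vartheta$. The statement about columns now reads $f_p=e^{-2i\vartheta}f_0$ and $g_p=e^{2i\vartheta}g_0$. By \eqref{e:pairphase} this is \eqref{e:phase}, so $A$ is periodic by Lemma \ref{l:param}. Finally, $Q=P_\vartheta$ means $T_A=BN$, and $\tr N=\Delta$.
\end{proof}

\section{Spectral theory of periodic MCMV matrices}\label{s:direct}

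\begin{proposition}\label{p:direct}
Let $A=A(\{a_k\},\vartheta;\vz)\in\Aper(\vz)$.
\begin{itemize}
\item[(a)] $\Delta_A$ is finite and real on $\partial\D$, and its poles in $\D$, with multiplicity, are $z_0,\dots,z_{n-1}$.
\item[(b)] $\sigma(A)=\Delta_A^{-1}([-2,2])$ and $\Delta_A(A)=S^p+S^{-p}$.
\item[(c)] If $\E=\sigma(A)$ is not the whole circle, then $\E$ is a finite-gap set, $\Delta_A$ is a discriminant for $(\E,\vz)$, and $(f_0,g_0)$ is reflectionless for $\E$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{e:SU}, $B^{-1}T_A\in\SU$ on $\partial\D$, so its trace is finite and real there. Lemma \ref{l:param} and \eqref{e:pairphase} give $P_\vartheta V_0=V_pP_\vartheta^{-1}$. Inserting this into \eqref{e:period} and using $\det T_A=B^2$, we find
\begin{equation}\label{e:diag}
B^{-1}T_A=V_0\diag(\Psi_A^{-1},\Psi_A)V_0^{-1},\qquad\Psi_A=e^{-i\vartheta}B/\lambda .
\end{equation}
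Thus $\Delta_A=\Psi_A+\Psi_A^{-1}$ in $\D$, and $\Psi_A$ has the same zeros as $B$.

(b) For $\kappa\in\partial\D$, let $\mathcal H_\kappa$ be the $p$-dimensional space of sequences with $S^{-p}u=\kappa u$. The Fourier transform represents the periodic band matrices $C_\vartheta$ and $D$ as direct integrals of their restrictions to $\mathcal H_\kappa$. So $A$ is the direct integral of the unitary matrices $A(\kappa)=b_{-D}(C_\vartheta|_{\mathcal H_\kappa})$. These depend continuously on $\kappa$, whence $\sigma(A)=\bigcup_\kappa\sigma(A(\kappa))$. Both assertions will follow from
\begin{equation}\label{e:fiber}
\sigma(A(\kappa))=\{z:\Delta_A(z)=\kappa+\kappa^{-1}\}.
\end{equation}

By (a) and reflection, the zeros and poles of $B$ are poles of $\Delta_A$. They also lie off the circle, so they belong to neither side of \eqref{e:fiber}. Any other $z$ is, by \eqref{e:eigen}, an eigenvalue of $A(\kappa)$ exactly when $C_\vartheta u=\beta u$ has a nonzero solution in $\mathcal H_\kappa$.

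Put $v=\Lambda u$. The equation becomes $Cv=\beta v$, and by \eqref{e:transfer} its solutions are parametrized by $X_0\in\C^2$. The shift $u\mapsto S^{-p}u$ becomes $v\mapsto\Gamma^*S^{-p}v$. Since $S^{-p}MS^p=\Gamma^*M\Gamma^*$, it sends $w=Mv$ to $\Gamma S^{-p}w$, and hence $X_0$ to $P_\vartheta^{-1}X_p$. But \eqref{e:transfer} gives
\[
X_0=B^{-1}T_0\cdots T_{p-1}X_p=B^{-1}T_A\,P_\vartheta^{-1}X_p .
\]
So the shift acts on solutions as $(B^{-1}T_A)^{-1}$. This matrix has determinant $1$ and trace $\Delta_A(z)$, which proves \eqref{e:fiber}.

(c) The closed set $\E=\Delta_A^{-1}([-2,2])\subset\partial\D$ has finitely many endpoints, since $\Delta_A=\pm2$ at each of them. It has no isolated points, since $\Delta_A$ is an open map. So $\E$ is a finite-gap set and $\Delta_A$ is a discriminant for it.

In $\D$ we have $\Delta_A\notin[-2,2]$, so $|\Psi_A|\ne1$ there. As $\Psi_A(0)=0$, the function $\Psi_A$ is the $\Psi$ of \eqref{e:Psi}, and \eqref{e:diag} says that $B^{-1}T_A=N$. Lemma \ref{l:SU} now yields (R1), and $|f_0g_0|=1$ a.e.\ on the gaps. By \eqref{e:N},
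\[
\frac1{1-f_0g_0}=\frac{N_{22}-\Psi}{\Psi^{-1}-\Psi},
\]
and the right side is analytic across the gaps. Its real part there is $1/2$ almost everywhere, hence everywhere. This gives (R2).
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
Call a sequence $\{a_k\}$ reflectionless if its pair $(f_0,g_0)$ is. By Lemma \ref{l:schur}, applied to $\vz$ and to $\{0\}$, and by \eqref{e:torus}, the rule $(f_0,g_0)=(f_+,zf_-)$ is a bijection between $\TC(\E)$ and the reflectionless sequences.

For such a sequence, Proposition \ref{p:key} supplies $\vartheta$ such that \eqref{e:phase} holds and $A=A(\{a_k\},\vartheta;\vz)\in\TM(\Delta)$. Since $|f_0|=1$ a.e.\ on the gaps, some $a_k$ is nonzero, so \eqref{e:phase} determines $\vartheta$ modulo $\pi$. By Lemma \ref{l:param}, the sequence therefore generates exactly two periodic MCMV matrices: $A\in\TM(\Delta)$ and $JAJ\in\TM(-\Delta)$.

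By Proposition \ref{p:direct}, every element of $\TM(\pm\Delta)$ has spectrum $\E$, and every element of $\Aper(\vz)$ with spectrum $\E$ is generated by a reflectionless sequence. Since an MCMV matrix determines its sequence, this proves (ii) and shows that $\cC\mapsto A$ is a bijection onto $\TM(\Delta)$.

Proposition \ref{p:equiv} gives the unitary equivalence and the equality of the half-line measures. Conversely, the measure of $A_+$ determines $f_0$, then $g_0$ by (R1), and hence $A\in\TM(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:magic}]
If $A\in\TM(\Delta)$, then $\Delta(A)=S^p+S^{-p}$ by Proposition \ref{p:direct}(b).

Conversely, suppose that $A\in\A(\vz)$ satisfies this identity. Then $S^p+S^{-p}$ commutes with $A$, $D$, and $D^*$, so by \eqref{e:commute} it commutes with the five-diagonal matrix $C_\vartheta$. We now use Naiman's argument. For $Y=S^{-p}C_\vartheta S^p-C_\vartheta$, the commutation relation reads $Y=S^pYS^p$. Thus $Y_{j,k}=Y_{j-mp,k+mp}$ for all $m$, and since $Y$ is five-diagonal, $Y=0$. Hence $A$ is periodic.

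Proposition \ref{p:direct}(b) now gives $\Delta_A(A)=\Delta(A)$. So the rational functions $\Delta_A$ and $\Delta$ agree on the infinite set $\sigma(A)=\Delta_A^{-1}([-2,2])$, and they are equal.

The assertions about $A_0$ follow from Proposition \ref{p:direct}(b),(c) and from \eqref{e:twocopies} with $\Delta=\Delta_{A_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:schur} and Corollary \ref{c:quad}]
If $f\in\mathcal S_+(\E)$, Proposition \ref{p:key} provides the required matrix $T_A=BN$.

Conversely, given $a_0,\dots,a_{p-1}$ and $\vartheta$, extend the coefficients by \eqref{e:phase}. The resulting $A$ lies in $\TM(\Delta)$, so $(f_0,g_0)$ is reflectionless for $\E$ by Proposition \ref{p:direct}. By \eqref{e:diag}, off the zeros of $B$ the only eigenlines of $T_A$ in $\D$ are spanned by $(f_0,1)^\intercal$ and $(1,g_0)^\intercal$. The vector $(f,1)^\intercal$ cannot lie on the second because $|fg_0|<1$. Hence $f=f_0\in\mathcal S_+(\E)$.

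For the corollary, take $\Delta=\Delta_\E$. The matrix $N=B^{-1}T_A$ is rational, $N_{21}=-sg_0\not\equiv0$, and
\[
N_{21}f_+^2+(N_{22}-N_{11})f_+-N_{12}=0 .
\]
This identity persists on $\C\setminus\E$, where $f_+=N_{12}/(N_{22}-\Psi)$ is meromorphic. Substitute $f_+=(F_+-1)/(z(F_++1))$ and clear denominators.
\end{proof}

\appendix
\section{The discriminant of a finite-gap set}\label{s:app}

\begin{lemma}
The function $\Delta_\E$ in \eqref{e:DeltaE} is a discriminant for $(\E,\vz_\E)$.
\end{lemma}

\begin{proof}
Write $R=\prod_jR_j$ with $R_j(z)=e^{i(\alpha_j-\gamma_j)/2}(e^{i\gamma_j}-z)/(e^{i\alpha_j}-z)$. Then
\[
R_j(e^{it})=\frac{\sin\frac12(\gamma_j-t)}{\sin\frac12(\alpha_j-t)},\qquad R_j(0)=e^{i(\gamma_j-\alpha_j)/2}.
\]
So $R_j$ is a M\"obius map of $\D$ onto the upper half-plane, and it sends the $j$th arc onto $[-\infty,0]$. Consequently $\arg R$ is the Poisson integral of $\pi$ times the indicator function of $\E$, and lies in $(0,\pi)$ on $\D$. Thus $R$ maps $\D$ into the upper half-plane and, by reflection, the exterior into the lower one. Moreover $R^{-1}([-\infty,0])=\E$ and $R(0)=e^{i\omega}$.

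Since $0<\omega<\pi$, the expression $R+R^{-1}-2\cos\omega$ does not vanish for real $R$. So $\Delta_\E$ is finite and real on $\partial\D$. Its poles in $\D$ are the solutions of $R=e^{i\omega}$, with the same multiplicities. There are $n$ of these, because $R$ has degree $n$ and takes this value only in $\D$. Finally, $\Delta_\E\in[-2,2]$ if and only if $R+R^{-1}\in[-\infty,-2]$, that is, $R\in[-\infty,0]$.
\end{proof}

The following comparison serves only to match our notation with that of \cite{CEV}. There the discriminant is $w_0w_\infty+(w_0w_\infty)^{-1}$, where $w_0$ and $w_\infty$ are the Ahlfors functions of $\overline\C\setminus\E$ at $0$ and $\infty$, normalized by $w_\infty(1/\overline z)=\overline{w_0(z)}$.

Let $H=\sqrt R$ with $\operatorname{Re}H>0$ on $\overline\C\setminus\E$, and put $H_0=H(0)=e^{i\omega/2}$. The formula of Eichinger and Yuditskii \cite[Theorem 2.3]{EY}, moved from the line to the circle by a M\"obius map, states that
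\[
w_0=z\,\frac{H-\overline{H_0}}{H+H_0},\qquad w_\infty=\frac1z\,\frac{H-H_0}{H+\overline{H_0}},
\]
up to unimodular constants that cancel in the product. Hence $w_0w_\infty=(x-y)/(x+y)$ with $x=H+H^{-1}$ and $y=2\cos(\omega/2)$, and
\[
w_0w_\infty+\frac1{w_0w_\infty}=2+\frac{4y^2}{x^2-y^2}=\Delta_\E .
\]

\end{document}
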